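\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\gF}{\mathbf F}
\newcommand{\bd}{\mathbf d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Lc}{\mathscr L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bmo}{\mathrm{bmo}^{-1}_{\mathbf d}}

\newtheorem{THM}{Theorem}
\newtheorem{lemma}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{cor}[THM]{Corollary}
\theoremstyle{definition}
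\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{REM}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[A criterion for Gaussian heat kernel bounds]{A criterion for Gaussian heat kernel bounds,\\ and kinetic SDEs with critical distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Brownian SDEs, kinetic or non-degenerate, whose transition densities obey two-sided Gaussian bounds. These bounds hold if and only if the process preserves Lebesgue measure up to a constant factor and its noisy component has a diffusive second moment. The constants involve no norm of the singular drift and no regularity of the diffusion matrix, and the transport field may have critical H\"older regularity. The proof obtains hypoelliptic estimates from the random paths of the process itself.

As an application we treat kinetic SDEs with a measurable diffusion matrix in divergence form and a divergence-free distributional drift of any size at the scaling-critical regularity $-1$. We prove well-posedness of the martingale problem, two-sided Gaussian bounds and H\"older continuity of the density. For a time-independent force depending only on position the result is an equivalence: Gaussian bounds hold exactly when the force belongs to $B^{-1/3}_{\infty,\infty}$.
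\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem and related literature}
Consider, for $t\in[0,1]$, the kinetic SDE
\begin{equation}\label{SDE}
\begin{cases}
dX^1_t=\big(F_1(t,X_t)+b(t,X_t)\big)\,dt+\sigma(t,X_t)\,dW_t,\\
dX^2_t=F_2(t,X_t)\,dt.
\end{cases}
\end{equation}
The velocity $X^1$, the position $X^2$ and the Brownian motion $W$ take values in $\R^d$. The field $\gF=(F_1,F_2)$ determines the geometry, the model case being $\gF(t,x)=(0,x_1)$. The drift $b$ is a perturbation, which in applications is only a distribution. Regularity is measured in the H\"older--Besov spaces $\cC^\beta_\bd$ built on
\[
|x|_\bd=|x_1|+|x_2|^{1/3},\qquad x=(x_1,x_2)\in\R^{2d}.
\]
In this scale the scaling-critical orders of $b$, $\sigma$ and $F_2$ are $-1$, $0$ and $1$.

For $b=0$ and subcritical H\"older coefficients, the transition density lies between two Gaussian kernels centred on the flow of $\gF$ \cite{DM,CMPZ}. Menozzi and Pagliarani \cite{MP} showed that this remains true for $b\in L^\infty\cC^\beta_\bd$ in the Young regime $\beta>-1/2$, under H\"older conditions on $\sigma$ and $F_2$ that depend on $\beta$. The non-degenerate additive case had been treated by Perkowski and van Zuijlen \cite{PvZ}. Our starting point is the question behind these works: \emph{which drifts leave the Gaussian bounds intact?} Duhamel expansions do not answer it. They require the product of $b$ with the gradient of a density, and they require the drift to be weak at small scales.

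Below $-1/2$, well-posedness of kinetic SDEs with additive noise is known under structural assumptions. Hao, Zhang, Zhu and Zhu \cite{HZZZ} reach $\beta>-2/3$ for enhanced drifts. Chen, Hao and Zhang \cite{CHZ} reach $\beta>-1$ when the velocity divergence $\dv_1b$ is bounded. For function-valued drifts, Ren and Zhang \cite{RZ} prove Gaussian bounds under a Kato condition, and Jabir, Kinzebulatov and Yue \cite{JKY} solve the SDE for small drifts in a critical Morrey class. Chen and Ren \cite{CR} obtain bounded solutions of the Kolmogorov equation for some supercritical divergence-free drifts.

A second line of work uses the methods of Nash \cite{Nash} and Aronson \cite{Ar}. In the non-degenerate case they give Gaussian bounds for divergence-free drifts of order $-1$. See Osada \cite{Os} and, for drifts in $L^\infty\mathrm{BMO}^{-1}$, Qian and Xi \cite{QX}; see also \cite{SSSZ,CHZ2}. For kinetic operators with a measurable diffusion matrix in divergence form, the Harnack inequality and Gaussian bounds are proved in \cite{GIMV,LPP,AIN,DN}. In these kinetic results the transport field is smooth, and distributional dependence of the drift on position is not allowed.

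We give a necessary and sufficient condition, valid for an arbitrary drift $b$. We then verify it for large drifts of order $-1$.

\subsection{Assumptions and main results}
Fix $\kappa\ge1$ and a compact convex set $\cE$ of invertible $d\times d$ matrices, and put $\Theta=\{d,\kappa,\cE\}$. We write $\nabla_i$ and $\dv_i$ for derivatives in $x_i$. Assumption {\bf[H]} consists of the following three conditions.
\begin{itemize}
\item[{\bf[H-H\"or]}] $\sigma\sigma^*\ge\kappa^{-1}I_d$ and $\nabla_1F_2\in\cE$ everywhere.
\item[{\bf[H-$\gF$]}] For all $t,x,y$,
\begin{align*}
|F_1(t,x)-F_1(t,y)|&\le\kappa(1+|x-y|),\\
|F_2(t,x_1,x_2)-F_2(t,x_1,y_2)|&\le\kappa\big(|x_2-y_2|^{1/3}+|x_2-y_2|\big).
\end{align*}
\item[{\bf[H-reg]}] The coefficients are Borel in $t$ and smooth in $x$. The functions $b$, $\sigma$, $\gF(\cdot,0)$ and all spatial derivatives of $b,\sigma,\gF$ of positive order are bounded.
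\end{itemize}
The last condition is purely qualitative. \emph{No constant in our results depends on it}, so the estimates pass to limits of mollified equations.

Let $p(s,x,t,y)$ be the transition density of \eqref{SDE}, and let $\theta_{t,s}=(\theta^1_{t,s},\theta^2_{t,s})$ be the flow of $\gF$. For $\tau>0$ set
\begin{gather*}
\T_\tau x=(\tau^{1/2}x_1,\tau^{3/2}x_2),\qquad |x|_\tau=|\T_\tau^{-1}x|,\qquad Q_\tau(x)=x+\T_\tau[0,1]^{2d},\\
g_\lambda(\tau,x)=\tau^{-2d}\exp(-|x|_\tau^2/\lambda).
\end{gather*}
The box $Q_\tau(x)$ has volume $\tau^{2d}$. We also put
\[
N_{s,t}=\int_s^tb(r,X_r)\,dr+\int_s^t\sigma(r,X_r)\,dW_r,\qquad N^*_{s,t}=(t-s)^{-1/2}\sup_{s\le r\le t}|N_{s,r}|.
\]
For a constant $K\ge1$ we consider four properties. Each is required for all $0\le s<t\le1$ and all points, with $\tau=t-s$:
\begin{gather}
K^{-1}g_{1/K}\big(\tau,\theta_{t,s}(x)-y\big)\le p(s,x,t,y)\le Kg_K\big(\tau,\theta_{t,s}(x)-y\big),\tag{G}\label{G}\\
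K^{-1}\le\int p(s,x,t,y)\,dx\le K,\tag{V}\label{V}\\
\int|y_1-\theta^1_{t,s}(x)|^2\,p(s,x,t,y)\,dy\le K\tau,\tag{M}\label{M}\\
\tau^{-2d}\int_{Q_\tau(z)}\E_{s,x}\big[(N^*_{s,t})^q\big]\,dx\le K.\tag{M$_q$}\label{Mq}
\end{gather}
Property \eqref{V} says that volume is preserved up to a factor $K$. Property \eqref{M} says that the velocity is at most diffusive, and \eqref{Mq} is a variant averaged over the starting point.

\begin{THM}[The criterion, degenerate case]\label{thm:main}
Assume {\bf[H]} and let $q>2d$. If one of the statements
\begin{center}
\textup{(a)} \eqref{G};\qquad \textup{(b)} \eqref{V} and \eqref{M};\qquad \textup{(c)} \eqref{V} and \eqref{Mq}
\end{center}
holds with constant $K$, then the other two hold with a constant that depends only on $\Theta,K,q$.

In that case there are $C,\eta>0$, with the same dependence, such that
\begin{align}
|p(s,x,t,y)-p(s,x',t,y)|&\le C\Big(\frac{|x-x'|_\bd}{\sqrt\tau}\Big)^\eta\sum_{z\in\{x,x'\}}g_C\big(\tau,\theta_{t,s}(z)-y\big),\label{Hb}\\
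\Big|\frac{p(s,x,t,y)}{m_t(y)}-\frac{p(s,x,t,y')}{m_t(y')}\Big|&\le C\Big(\frac{|y-y'|_\bd}{\sqrt\tau}\Big)^\eta\sum_{z\in\{y,y'\}}g_C\big(\tau,\theta_{t,s}(x)-z\big),\label{Hf}
\end{align}
where $m_t(y)=\int p(0,x,t,y)\,dx$ and $m_0=1$.
\end{THM}

\begin{THM}[The criterion, non-degenerate case]\label{thm:nd}
Consider $dX_t=(F_1+b)(t,X_t)\,dt+\sigma(t,X_t)\,dW_t$ in $\R^d$, with $F_1,b,\sigma$ as in {\bf[H]}. Let $p$ be its density and $\theta$ the flow of $F_1$. The bounds
\[
K^{-1}\tau^{-d/2}e^{-K|\theta_{t,s}(x)-y|^2/\tau}\le p(s,x,t,y)\le K\tau^{-d/2}e^{-|\theta_{t,s}(x)-y|^2/(K\tau)}
\]
are equivalent to the pair of conditions
\[
K^{-1}\le\int p(s,x,t,y)\,dx\le K,\qquad\int|y-\theta_{t,s}(x)|^2p(s,x,t,y)\,dy\le K\tau .
\]
In each direction the new constant depends only on $d,\kappa,K$.
\end{THM}

We turn to distributional drifts. Consider the formal operator
\begin{equation}\label{L}
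\Lc=\partial_t+x_1\cdot\nabla_2+\dv_1(A\nabla_1)+b\cdot\nabla_1 .
\end{equation}
It corresponds to \eqref{SDE} with $\gF=(0,x_1)$, $\sigma\sigma^*=A+A^*$ and drift $b+\dv_1A$. The term $\dv_1A$ vanishes when $A=A(t,x_2)$, and in particular for additive noise.

Let $(\cR_j)_{j\ge0}$ be the anisotropic Littlewood--Paley blocks. Thus $S_k=\sum_{j\le k}\cR_j$ has symbol $\chi(2^{-k}\xi_1,2^{-3k}\xi_2)$, where $\chi$ is smooth and even, equals $1$ on $\{|\xi|_\bd\le1\}$ and vanishes outside $\{|\xi|_\bd\le2\}$. Let $\gamma_\ell$ be the centred Gaussian density on $\R^d$ with covariance $\ell^2I_d$. For distributions on $\R^{2d}$ and on $\R^d$, respectively, set
\[
\|f\|_{\bmo}^2=\sup_{k\ge0,\ z}\frac1{|Q_{4^{-k}}(z)|}\int_{Q_{4^{-k}}(z)}\sum_{j\ge k}4^{-j}|\cR_jf|^2,\qquad
\|f\|_{\cC^{-1/3}}=\sup_{0<\ell\le1}\ell^{1/3}\|\gamma_\ell*f\|_\infty .
\]
The first space is the anisotropic version of the Koch--Tataru space \cite{KT}. It contains $\cC^\beta_\bd$ for every $\beta>-1$. The second is $B^{-1/3}_{\infty,\infty}(\R^d)$, and it consists of the elements of $\cC^{-1}_\bd$ that do not depend on $x_1$. We assume the following.
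\begin{itemize}
\item[{\bf[H-$A$]}] $A$ is a Borel matrix field, not necessarily symmetric, with $|A|\le\kappa$ and $Av\cdot v\ge\kappa^{-1}|v|^2$.
\item[{\bf[H-$b$]}] $b=b'+b''$, where both terms are measurable in $t$, $\dv_1b'=0$, $b''=b''(t,x_2)$, and
\[
\|b'(t)\|_{\bmo}+\|b''(t)\|_{\cC^{-1/3}}\le\kappa\qquad\text{for all }t.
\]
\end{itemize}
The constant $\kappa$ may be arbitrarily large. Let $\Phi_n$ be any smooth probability densities on $\R^{2d}$ whose supports shrink to $\{0\}$. We write $\Lc^{(n)}$, $\PP^{(n)}$, $p^{(n)}$ for the operator, law and density associated with $A*\Phi_n$ and $b*\Phi_n$.

\begin{THM}[Drifts of critical regularity]\label{thm:crit}
Assume {\bf[H-$A$]} and {\bf[H-$b$]}.
\begin{itemize}
\item[(i)] \emph{Well-posedness.} For every initial time $s$ and initial law $\mu_0$, the martingale problem for $\Lc$ (Definition \ref{def:MP}) has exactly one solution $\PP_{s,\mu_0}$. For every choice of mollifiers, $\PP^{(n)}_{s,\mu_0}\to\PP_{s,\mu_0}$ weakly.
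\item[(ii)] \emph{Markov property.} The solutions form a Markov family, which is strong Feller and irreducible.
\item[(iii)] \emph{Density estimates.} This family has a density satisfying \eqref{G}, \eqref{Hb} and \eqref{Hf}, with $\theta_{t,s}(x)=(x_1,x_2+(t-s)x_1)$ and $m_t\equiv1$. The constants depend only on $d$ and $\kappa$.
\end{itemize}
\end{THM}

For time-independent forces the hypothesis is also necessary.

\begin{THM}[Static forces]\label{thm:conv}
Let $b\in C_b^\infty(\R^d;\R^d)$. If the system $dX^1_t=b(X^2_t)\,dt+dW_t$, $dX^2_t=X^1_t\,dt$ satisfies \eqref{M} with constant $K$, then $\|b\|_{\cC^{-1/3}}\le C(d,K)$.

Consequently, a tempered distribution is a limit in $\cS'$ of such forces satisfying \eqref{G} with a common constant if and only if it belongs to $\cC^{-1/3}$.
\end{THM}

The criterion also applies when the transport field is critical.

\begin{cor}[Critical transport]\label{cor:transport}
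Let $A$ and $F_2$ be smooth as in {\bf[H-reg]}. Suppose that $A$ satisfies {\bf[H-$A$]}, that $\gF=(0,F_2)$ satisfies {\bf[H-$\gF$]}, that $\nabla_1F_2\in\cE$, and that $|\dv_2F_2|\le\kappa$. Then the diffusion generated by $\dv_1(A\nabla_1)+F_2\cdot\nabla_2$ satisfies \eqref{G}, \eqref{Hb} and \eqref{Hf} with constants depending only on $\Theta$.
\end{cor}

\begin{REM}[About the results]
For a force $-\nabla U(x_2)$, the Young regime asks for $U\in C^\alpha$ with $\alpha>5/6$. Theorems \ref{thm:crit} and \ref{thm:conv} show that the threshold for Gaussian bounds is $\alpha=2/3$, endpoint included. In Corollary \ref{cor:transport} no modulus of continuity of $\nabla_1F_2$ is used. The exponent $1/3$ there is the one below which weak uniqueness can fail \cite{Ch}.

Theorem \ref{thm:crit} does not contain the main theorem of \cite{MP}, which allows general drifts in the Young regime and includes gradient bounds. We claim no gradient bounds, and no pathwise description of the drift term.
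\end{REM}

\begin{REM}[About the assumption on the drift]
Two elementary examples explain the form of {\bf[H-$b$]}. Take $d=2$, $\sigma=I_2$, $\gF=(0,x_1)$, and write $x_1=(v_1,v_2)$.

Some structure is needed below $-1/2$. For $\frac12<a<1$, the drifts $b=\lambda^a(\cos\lambda v_1,\sin\lambda v_1)$, $\lambda\ge1$, are bounded in $\cC^{-a}_\bd$. The periodic invariant density of $v_1$ is proportional to $\exp(2\lambda^{a-1}\sin\lambda v_1)$. Under it $v_2$ has mean speed of order $\lambda^{2a-1}$, so \eqref{M} does not hold uniformly in $\lambda$.

For the part $b'$, the space $\bmo$ cannot be replaced by $\cC^{-1}_\bd$. The divergence-free drifts $b=(0,\sum_{j=1}^J2^j\cos2^jv_1)$ are bounded in $\cC^{-1}_\bd$. If $v_1$ starts uniformly on $[0,2\pi]$, the $J$ modes give orthogonal contributions of order one to the displacement of $v_2$ at time $1$. So \eqref{M} does not hold uniformly in $J$.
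\end{REM}

The drift is never estimated in the proof of Theorem \ref{thm:main}. The energy of a solution controls its variation in velocity. It also controls its variation along the paths of the process. Two nearby positions can be joined by changing the velocity and following the process. This misses the target by a random error, but \eqref{M} makes the error much smaller than the distance covered when the velocity change is large. The error can therefore be absorbed. The same construction, applied to the logarithm of a solution, gives the lower bound.

Poincar\'e inequalities along \emph{deterministic} kinetic trajectories go back to Guerand and Mouhot \cite{GM}, and such trajectories are used for Nash's lower bound in \cite{DN}. The absorption of an error living at a finer scale appears in H\"ormander's paper \cite{Ho}. The use of the energy and of the logarithm comes from \cite{Nash}, and the chaining argument is as in \cite{FS,DM}.

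Section \ref{sec:prel} collects facts about the flow and about tails. Section \ref{sec:dens} proves Theorems \ref{thm:main} and \ref{thm:nd}. Section \ref{sec:cauchy} develops an $L^2$ theory for \eqref{L}, checks the criterion, and proves Corollary \ref{cor:transport}. Section \ref{sec:MP} proves Theorems \ref{thm:crit} and \ref{thm:conv}. Two technical lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prel}

Assumption {\bf[H]} is in force in Sections \ref{sec:prel} and \ref{sec:dens}. Constants $C$ and $c$, and those implicit in $\asymp$, depend only on $\Theta,K,q$ and on any parameter shown as a subscript. We write $P_{s,t}$ for the transition operators and $B_\rho$ for the centred Euclidean ball of radius $\rho$.

We use the following qualitative consequences of {\bf[H-reg]}. By the main theorem of \cite{CMPZ} (see also \cite[Propositions 1 and 2]{MP}), the density $p$ exists, is continuous in $(x,y)$, and satisfies \eqref{G} with \emph{some} finite constant. Let $\varphi\in C_c^\infty$ and $u_r=P_{r,t}\varphi$. Differentiating the stochastic flow bounds each spatial derivative of $u_r$ by a multiple of $\PP_{r,x}(X_t\in\operatorname{supp}\varphi)^{1/2}$. Hence $u_r$ and its derivatives have Gaussian decay, uniformly in $r$. The function $u$ solves the backward equation, and
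\begin{equation}\label{ito}
d\,u_r(X_r)=(\sigma^*\nabla_1u_r)(X_r)\cdot dW_r .
\end{equation}

\subsection{Normalization and the deterministic flow}
Fix $s<t$ and $z$, and let $\tau=t-s$. The process $\T_\tau^{-1}(X_{s+\tau r}-\theta_{s+\tau r,s}(z))$, $r\in[0,1]$, solves a system of the form \eqref{SDE}. We call it the system \emph{normalized on $[s,t]$ along $z$}. It satisfies {\bf[H]} with the same $\Theta$. More precisely, its field $\tilde\gF$ obeys $\tilde\gF(r,0)=0$, $\nabla_1\tilde F_2\in\cE$, and
\begin{equation}\label{norm}
\begin{aligned}
|\tilde F_1(r,x)-\tilde F_1(r,y)|&\le\kappa\sqrt\tau\,(1+|x-y|),\\
|\tilde F_2(r,x_1,x_2)-\tilde F_2(r,x_1,y_2)|&\le\kappa\big(|x_2-y_2|^{1/3}+\tau|x_2-y_2|\big).
\end{aligned}
\end{equation}
Each of \eqref{G}, \eqref{V}, \eqref{M}, \eqref{Mq} passes to the normalized system with the same constant.

A continuous path $\phi$ on $[s,t]$ is \emph{driven by} $n:[s,t]\to\R^d$ if
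\[
\phi_r=\phi_s+\int_s^r\gF(r',\phi_{r'})\,dr'+(n_r,0).
\]
Thus $X$ is driven by $N_{s,\cdot}$. The next lemma is proved in Appendix \ref{app:flow}.

\begin{lemma}\label{lem:flow}
There is $\tau_0=\tau_0(\Theta)\in(0,1/4]$ such that the following hold for $0\le s<t\le1$.
\begin{itemize}
\item[(i)] If $t-s\le\tau\le1$ and $\phi$ is driven by $n$, then
\[
|\phi_t-\theta_{t,s}(x)|_\tau\le C\big(1+|\phi_s-x|_\tau+\tau^{-1/2}\sup|n|\big).
\]
Moreover $1+|\theta_{t,s}(x)-y|_\tau\asymp1+|x-\theta_{s,t}(y)|_\tau$.
\item[(ii)] If $\tau=t-s\le\tau_0$, the map $\Psi_{s,t}(x)=(x_2,\theta^2_{t,s}(x))$ is onto $\R^{2d}$, and
\[
1+|x-x'|_\tau\asymp1+\tau^{-3/2}|\Psi_{s,t}(x)-\Psi_{s,t}(x')|.
\]
\item[(iii)] Let $\tau=t-s$. For all $x,y$ there is a path with $\phi_s=x$ and $\phi_t=y$, driven by a Lipschitz function $n$ with $|\dot n|\le C\tau^{-1/2}(1+|\theta_{t,s}(x)-y|_\tau)$.
\end{itemize}
\end{lemma}

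\subsection{Tail estimates}
The following stopping time argument is classical.

\begin{lemma}\label{lem:tail}
Suppose that \eqref{M} holds, or that $\PP_{s,x}(N^*_{s,t}\ge R_0)\le1/64$ for all $s,t,x$ and some $R_0=R_0(\Theta,K,q)$. Then
\begin{equation}\label{tail}
\PP_{s,x}(N^*_{s,t}\ge R)\le Ce^{-R^2/C}\qquad\text{for all }s<t,\ x\text{ and }R>0 .
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{M} and normalize on $[s,t]$ along $x$. Then $\E|X^1_r|^2\le K$ and $|X^2_r|\le C\int_0^r(1+|X_{r'}|)\,dr'$. Gronwall's lemma gives $\E|X_r|^2\le C$, and hence $\E|N_{0,1}|^2\le C$. In the original variables, $\E_{s,x}|N_{s,t}|^2\le C(t-s)$. If $|N_{s,\cdot}|$ first reaches $R\sqrt{t-s}$ at a time $\varsigma\le t$, then one of $|N_{s,t}|$ and $|N_{\varsigma,t}|$ is at least $R\sqrt{t-s}/2$. The strong Markov property gives $\PP_{s,x}(N^*_{s,t}\ge R)\le C/R^2$. So the first hypothesis implies the second.

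Assume the second. Let $\tau=t-s$ and $k=\lfloor R^2/(2R_0^2)\rfloor$; we may suppose $k\ge1$. On $\{N^*_{s,t}\ge R\}$ the path $N$ completes $k$ successive displacements of length $R\sqrt\tau/k\ge R_0\sqrt{2\tau/k}$. At least $k/2$ of them take time at most $2\tau/k$. Given the past, each does so with probability at most $1/64$. The probability of the event is therefore at most $2^k64^{-k/2}=4^{-k}$.
\end{proof}

\section{Density estimates via the paths of the diffusion}\label{sec:dens}

In Sections \ref{ss:hypo}--\ref{ss:lower} we assume \eqref{V} and \eqref{Mq}, with $q>2d$.

\subsection{A hypoelliptic inequality}\label{ss:hypo}
For $\varphi\in L^2(\R^{2d})$ put
\[
\omega(\varphi,\tau)=\sup\big\{\|\varphi(\cdot+h)-\varphi\|_2^2:\ h\in\T_\tau[-1,1]^{2d}\big\}.
\]
For an interval $I\subset[0,1]$ and a function $f$ on $I\times\R^{2d}$ put
\[
\cD_I(f)=\int_I\|\nabla_1f_r\|_2^2\,dr+\sup_{\tau>0}\frac1\tau\int_{I\cap(I-\tau)}\int\E_{r,x}\big|f_{r+\tau}(X_{r+\tau})-f_r(x)\big|^2\,dx\,dr .
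\]

\begin{PROP}\label{prop:hypo}
If $f\in L^2(I;H^1(\R^{2d}))$ and $0<\tau\le\tau_0\wedge\frac{|I|}2$, then
\[
\int_I\omega(f_r,\tau)\,dr\le C\tau\,\cD_I(f).
\]
\end{PROP}

\begin{proof}
\underline{Step 1: one time step.} Let $t-s=\tau\le\tau_0$, let $\varphi,\psi\in H^1$, and put
\[
J=\int\E_{s,x}|\psi(X_t)-\varphi(x)|^2\,dx .
\]
We claim that for every $M\ge1$,
\begin{equation}\label{onestep}
\omega(\varphi,M\tau)+\omega(\psi,M\tau)\le C_0\big(\omega(\varphi,\tau)+\omega(\psi,\tau)+J\big)+C_M\,\tau\big(\|\nabla_1\varphi\|_2^2+\|\nabla_1\psi\|_2^2\big),
\end{equation}
where $C_0\ge1$ \emph{does not depend on} $M$.

We work in the coordinates $\T_\tau^{-1}x$. There the boxes $Q_\tau$ are unit cubes $Q$, and \eqref{onestep} takes the same form with $\tau=1$. Let $\bar\varphi(x)$ be the mean of $\varphi$ on $Q(x)$.

Call a family of points $(z^k)$ \emph{sparse} if each unit ball contains at most $C$ of them. For such a family,
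\begin{equation}\label{E1}
\sum_k\int_{z^k+B_\rho}|\varphi-\bar\varphi(z^k)|^2\le C_\rho\,\omega(\varphi,1).
\end{equation}
Indeed, by Jensen's inequality the left side is at most $C\int_{|h|\le\rho+2d}\|\varphi(\cdot+h)-\varphi\|_2^2\,dh$. Next, let $\tilde z^k$ have the same second component as $z^k$, with $|\tilde z^k-z^k|\le\rho$. Then
\begin{equation}\label{E2}
\sum_k|\bar\varphi(\tilde z^k)-\bar\varphi(z^k)|^2\le\rho^2\sum_k\int_{z^k+B_{\rho+2d}}|\nabla_1\varphi|^2\le C_\rho\|\nabla_1\varphi\|_2^2 .
\end{equation}

We label deterministic trajectories by their initial and final positions. For $i,j\in\Z^d$, Lemma \ref{lem:flow}(ii) provides points $x^{ij}$ and $y^{ij}=\theta_{t,s}(x^{ij})$ with
\[
x^{ij}_2=i,\qquad y^{ij}_2=j .
\]
By parts (i) and (ii) of that lemma,
\begin{equation}\label{qi}
1+|x^{ij}-x^{i'j'}|\asymp1+|y^{ij}-y^{i'j'}|\asymp1+|i-i'|+|j-j'| .
\end{equation}
So both families are sparse. Rounding $\Psi_{s,t}(x)$ to a lattice point shows that every $x$ is within distance $C$ of some $x^{ij}$. By (i), the same holds for the family $(y^{ij})$. Put $a_{ij}=\bar\varphi(x^{ij})$ and $c_{ij}=\bar\psi(y^{ij})$.

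By \eqref{Mq} and Markov's inequality there is $R_1\le C$ such that
\[
\int_{Q(x^{ij})}\PP_{s,x}(N^*_{s,t}\le R_1)\,dx\ge\tfrac12 .
\]
On this event $|X_t-y^{ij}|\le C$, by Lemma \ref{lem:flow}(i). Integrate
\[
\tfrac13|a_{ij}-c_{ij}|^2\le|a_{ij}-\varphi(x)|^2+|\varphi(x)-\psi(X_t)|^2+|\psi(X_t)-c_{ij}|^2
\]
over this event and over $x\in Q(x^{ij})$. By \eqref{V}, the last term contributes at most $K\int_{y^{ij}+B_C}|\psi-c_{ij}|^2$. Summing over $i,j$ and using \eqref{E1}, we obtain
\begin{equation}\label{ac}
\|a-c\|_{\ell^2}^2\le C\big(\omega(\varphi,1)+\omega(\psi,1)+J\big).
\end{equation}

Fix $k\in\Z^d$ and let $\chi=\varphi(\cdot+(0,k))-\varphi$. Then
\[
\bar\chi(x^{ij})=\big[\bar\varphi(x^{ij}+(0,k))-\bar\varphi(x^{i+k,j})\big]+\big[\bar\psi(y^{i+k,j})-\bar\psi(y^{ij})\big]+(a-c)_{i+k,j}-(a-c)_{ij}.
\]
Each bracket compares two points with the same second component. By \eqref{qi} they are at distance at most $C(1+|k|)$. Hence \eqref{E2} gives
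\[
\sum_{i,j}|\bar\chi(x^{ij})|^2\le8\|a-c\|_{\ell^2}^2+C_{|k|}\big(\|\nabla_1\varphi\|_2^2+\|\nabla_1\psi\|_2^2\big).
\]
The balls $x^{ij}+B_C$ cover $\R^{2d}$, so \eqref{E1} yields
\[
\|\chi\|_2^2\le C\sum_{i,j}|\bar\chi(x^{ij})|^2+C\omega(\chi,1),\qquad\text{and}\qquad\omega(\chi,1)\le4\omega(\varphi,1).
\]
Thus only the gradient terms carry a constant that depends on $k$.

Every $h\in\T_M[-1,1]^{2d}$ is the sum of $(h_1,0)$, a vector $(0,k)$ with $k\in\Z^d$ and $|k|\le C_M$, and a vector of $[-1,1]^{2d}$. The first shift costs at most $C_M\|\nabla_1\varphi\|_2^2$, and the last at most $\omega(\varphi,1)$. With \eqref{ac}, this proves the bound on $\omega(\varphi,M)$. For $\omega(\psi,M)$, exchange the roles of $(\varphi,x^{ij},i)$ and $(\psi,y^{ij},j)$.

\underline{Step 2: absorption.} Let $\Omega(\tau)=\int_I\omega(f_r,\tau)\,dr$ and $\tau\le\tau_1:=\tau_0\wedge\frac{|I|}2$. Every point of $I$ is an endpoint of a subinterval of length $\tau$. Apply \eqref{onestep} to $\varphi=f_s$, $\psi=f_{s+\tau}$ and integrate in $s$. This gives
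\[
\Omega(M\tau)\le2C_0\,\Omega(\tau)+C_M\,\tau\,\cD_I(f).
\]
Choose $M=4C_0$. The quantity $S=\sup_{\tau\le\tau_1}\Omega(\tau)/\tau$ is finite because $f\in L^2(I;H^1)$. The last inequality gives $S\le S/2+C\cD_I(f)$.
\end{proof}

\subsection{The upper bound}

\begin{PROP}\label{prop:diag}
We have $p(s,x,t,y)\le C(t-s)^{-2d}$.
\end{PROP}

\begin{proof}
Let $\varphi\in C_c^\infty$, $u_r=P_{r,t}\varphi$ and $e(r)=\int u_r^2m_r$. By \eqref{ito}, for $r<r'\le t$,
\begin{equation}\label{energy}
e(r')-e(r)=\int m_r(x)\,\E_{r,x}|u_{r'}(X_{r'})-u_r(x)|^2\,dx=\int_r^{r'}\!\!\int|\sigma^*\nabla_1u|^2m .
\end{equation}
Put $s'=(s+t)/2$ and $I=[s,s']$. The function $e$ is nondecreasing, so \eqref{energy} and \eqref{V} give $\cD_I(u)\le Ce(s')$. Also $\|u_r\|_1\le K\|\varphi\|_1$. Comparing $u_r$ with its means over the boxes $Q_\tau(x)$, we get
\[
\|u_r\|_2^2\le2\omega(u_r,\tau)+2\tau^{-2d}\|u_r\|_1^2 .
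\]
Take $\tau=\eps(t-s)$ with $\eps\le\tau_0$, average over $I$, and apply Proposition \ref{prop:hypo}. Then
\[
e(s)\le C\eps\,e(s')+C\eps^{-2d}(t-s)^{-2d}\|\varphi\|_1^2 .
\]
Choose $\eps$ with $4^dC\eps\le1/2$. Since $e$ is bounded, we conclude that $\sup_s(t-s)^{2d}e(s)\le C\|\varphi\|_1^2$. Letting $\varphi\to\delta_y$, Fatou's lemma gives $\|p(s,\cdot,t,y)\|_2\le C(t-s)^{-d}$.

We finish with the usual extrapolation. The quantity $S=\sup(t-s)^{2d}p(s,x,t,y)$ is finite, and
\[
p(s,x,t,y)\le\|p(s,x,s',\cdot)\|_\infty^{1/2}\,\|p(s',\cdot,t,y)\|_2\le CS^{1/2}(t-s)^{-2d}.
\]
Hence $S\le C$.
\end{proof}

\begin{PROP}\label{prop:upper}
The tail bound \eqref{tail} and the upper bound in \eqref{G} hold.
\end{PROP}

\begin{proof}
\underline{Step 1: from averaged to pointwise tails.} Let $\tau=t-s$ and $R\ge1$. Put $\tau_k=2^{-k}\tau$, $t_k=s+\tau_k$ and $R_k=2^{k/4}R$. Call $k\ge1$ \emph{bad} if $N^*_{t_k,t_{k-1}}>R_k$. By {\bf[H-reg]} the path $N_{s,\cdot}$ is a.s.\ $\frac13$-H\"older, so only finitely many indices are bad.

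If no index $l>k$ is bad, summing the increments gives $N^*_{s,t_k}\le CR_k$. By Lemma \ref{lem:flow}(i), $X_{t_k}$ then lies in a deterministic union of at most $CR_k^{2d}$ boxes $Q_{\tau_k}$. By the Markov property, Proposition \ref{prop:diag} and \eqref{Mq}, the probability that $k$ is the largest bad index is at most $CR_k^{2d-q}$. If no index is bad, then $N^*_{s,t}\le CR$. Since $q>2d$, we obtain $\PP_{s,x}(N^*_{s,t}>CR)\le CR^{2d-q}$. Lemma \ref{lem:tail} now gives \eqref{tail}.

\underline{Step 2: off-diagonal decay.} This is a form of the classical passage from exit estimates to kernel bounds; compare \cite{GK}. Now put $t_k=t-2^{-k}\tau$ for $k\ge0$, and let $H_k=\{N^*_{t_k,t_{k+1}}\ge\eps2^{k/4}R\}$. Outside $\bigcup_kH_k$ we have $N^*_{s,t}\le C\eps R$. For a small fixed $\eps$ and all $R\ge C$, this implies $|X_t-\theta_{t,s}(x)|_\tau<R$. Let $E$ be a Borel subset of $\{y:|y-\theta_{t,s}(x)|_\tau\ge R\}$. The Markov property at $t_{k+1}$ gives
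\[
\PP_{s,x}(X_t\in E)\le\sum_{k\ge0}\PP_{s,x}(H_k)\,C(2^{-k}\tau)^{-2d}|E|\le C\tau^{-2d}|E|\sum_{k\ge0}4^{dk}e^{-2^{k/2}R^2/C}.
\]
The sum is at most $Ce^{-R^2/C}$. The upper bound follows from the continuity of $p$ and Proposition \ref{prop:diag}.
\end{proof}

\subsection{The lower bound}\label{ss:lower}

\begin{PROP}\label{prop:near}
For every $R$ there is $c_R>0$ such that $p(s,x,t,y)\ge c_R(t-s)^{-2d}$ whenever $|\theta_{t,s}(x)-y|_{t-s}\le R$.
\end{PROP}

\begin{proof}
Constants in this proof may depend on $R$. After normalization, $[s,t]=[0,1]$, $x=0$ and $\gF(\cdot,0)=0$. Let $\varphi\in C_c^\infty(B_{R+1})$ be a probability density and put $u_r=P_{r,1}\varphi$. It suffices to bound $u_0(0)$ from below uniformly in $\varphi$. By Proposition \ref{prop:upper}, Lemma \ref{lem:flow}(i) and \eqref{V},
\begin{equation}\label{ub}
u_r(z)\le Ce^{-|z|^2/C},\qquad\int u_r\ge K^{-1},\qquad0\le r\le\tfrac34 .
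\end{equation}
Let $C_*=C+1$ with this $C$. For $L\ge\log C_*$ define
\[
f_r=\frac1L\log\frac{C_*}{u_r+e^{-L}}\in[0,2],\qquad0\le r\le\tfrac34 .
\]
By \eqref{ito}, $f_r(X_r)$ is a submartingale with compensator $\frac L2\int_0^r|\sigma^*\nabla_1f|^2(X)$. We shall show that $f_0(0)\le1/2$ for some $L$ depending only on $\Theta,K,q,R$. This gives $u_0(0)\ge e^{-L/2}-e^{-L}$.

\underline{Step 1: regularity of $f$.} Let $I=[\frac14,\frac34]$ and $\rho>0$. By \eqref{V} and the upper bound, there is $\rho'\le C_\rho$ such that
\[
\int_{B_{\rho'}}p(0,z,r,y)\,dz\ge\frac1{2K},\qquad y\in B_\rho,\ r\in I .
\]
Start the process from Lebesgue measure on $B_{\rho'}$, and denote the corresponding integral by $\E'$. The compensator has integral at most $2|B_{\rho'}|$. Therefore
\begin{equation}\label{grad}
\int_I\int_{B_\rho}|\nabla_1f|^2\le C_\rho/L .
\end{equation}
Since $f_r(X_r)$ is a nonnegative submartingale,
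\[
\E'|f_{r+\tau}(X_{r+\tau})-f_r(X_r)|^2\le\E'f_{r+\tau}(X_{r+\tau})^2-\E'f_r(X_r)^2 .
\]
Integrating in $r$ gives
\begin{equation}\label{incr}
\int_{I\cap(I-\tau)}\int_{B_\rho}\E_{r,z}|f_{r+\tau}(X_{r+\tau})-f_r(z)|^2\,dz\,dr\le C_\rho\tau .
\end{equation}

For $\zeta\in C_c^\infty$ we also have
\[
\iint|\zeta(y)-\zeta(z)|^2p(r,z,r+\tau,y)\,dy\,dz\le C_\zeta\tau .
\]
Indeed, only pairs with $z$ or $y$ in the support of $\zeta$ contribute. In the first case $|y-z|\le C_\zeta\tau+\sqrt\tau\,|y-\theta_{r+\tau,r}(z)|_\tau$, and we integrate the upper bound in $y$. The second case is symmetric, by Lemma \ref{lem:flow}(i). Together with \eqref{grad}, \eqref{incr} and $0\le f\le2$, this gives $\cD_I(\zeta f)\le C_\zeta$, uniformly in $L$.

Define $h_r(z_2)=\int_{[0,1]^d}f_r(z_1,z_2)\,dz_1$. Let $h^\delta_r(z_2)$ be the mean of $h_r$ over $z_2+[0,\delta]^d$; it is $C/\delta$-Lipschitz. Apply Proposition \ref{prop:hypo} to $\zeta f$, with $\zeta=1$ on a large ball. Also apply Poincar\'e's inequality in $z_1$ together with \eqref{grad}. For $\delta\le\tau_0^{3/2}$ and every $\rho$ we obtain
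\begin{equation}\label{two}
\int_I\int_{|z_2|\le\rho}|h-h^\delta|^2\le C_\rho\delta^{2/3},\qquad\int_I\int_{B_\rho}|f-h|^2\le C_\rho/L .
\end{equation}

\underline{Step 2: a fast transfer.} Let $r\in[\frac14,\frac12]$ and $\tau\le\tau_0$. We define four random points of $\R^{2d}$. Let $Y$ and $Z$ be independent, with densities $p(0,0,r,\cdot)$ and $u_{r+\tau}/\int u_{r+\tau}$. Let $i$ and $j$ be the coordinatewise integer parts of $\tau^{-3/2}Y_2$ and $\tau^{-3/2}Z_2$. For each lattice pair fix a point $x^{ij}$ with $\Psi_{r,r+\tau}(x^{ij})=\tau^{3/2}(i,j)$, and put $y^{ij}=\theta_{r+\tau,r}(x^{ij})$. Given $(Y,Z)$, let $Y'$ be uniform on $Q_\tau(x^{ij})$. Let $Z'$ be the value at time $r+\tau$ of the diffusion started from $Y'$ at time $r$.

Given $(Y,Z)$, the densities of $Y'$ and $Z'$ are at most $Cg_C(\tau,\cdot-x^{ij})$ and $Cg_C(\tau,\cdot-y^{ij})$. The conditional densities of $Y_2'-Y_2$ and $Z_2'-Z_2$ are therefore at most $C\tau^{-3d/2}\exp(-|\cdot|^2/(C\tau^3))$. In particular,
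\begin{equation}\label{close}
\E|Y_2'-Y_2|+\E|Z_2'-Z_2|\le C\tau^{3/2}.
\end{equation}
By Gaussian convolution, the \emph{second component} of each of the four points has density at most $C_1e^{-|z_2|^2/C_1}$, where $C_1$ does not depend on $\tau$.

Since $\Psi_{r,r+\tau}(0)=0$, Lemma \ref{lem:flow} gives $|x^{ij}|+|y^{ij}|\le C_\tau(1+|Y|+|Z|)$. The right side has Gaussian tails. So each of the four points has density at most $C_2e^{-|z|^2/C_2}$, where $C_2$ does depend on $\tau$. For $U\in\{Y,Y',Z',Z\}$ and $r'\in I$ it follows that
\begin{multline*}
|\E f_{r'}(U)-\E h^\delta_{r'}(U_2)|\le\epsilon_{r'}\\
:=C_1\int|h_{r'}-h^\delta_{r'}|e^{-|z_2|^2/C_1}\,dz_2+C_2\int|f_{r'}-h_{r'}|e^{-|z|^2/C_2}\,dz .
\end{multline*}
Combining this with \eqref{close},
\[
|\E f_r(Y)-\E f_r(Y')|+|\E f_{r+\tau}(Z')-\E f_{r+\tau}(Z)|\le2\epsilon_r+2\epsilon_{r+\tau}+C\tau^{3/2}/\delta .
\]
The submartingale property gives $f_0(0)\le\E f_r(Y)$ and $\E f_r(Y')\le\E f_{r+\tau}(Z')$. By \eqref{ub} and the inequality $\log a\le\sqrt a$,
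\[
\E f_{r+\tau}(Z)\le\frac KL\int\sqrt{C_*u_{r+\tau}}\le\frac CL .
\]
Adding these estimates and averaging over $r\in[\frac14,\frac12]$, we arrive at
\begin{equation}\label{final}
f_0(0)\le16\int_I\epsilon_r\,dr+\frac{C\tau^{3/2}}\delta+\frac CL .
\end{equation}

\underline{Step 3: choice of parameters.} The functions $f,h,h^\delta$ take values in $[0,2]$. So by \eqref{two}, the first part of $\int_I\epsilon_r\,dr$ tends to $0$ as $\delta\to0$, uniformly in $\tau$ and $L$. For fixed $\tau$, the second part tends to $0$ as $L\to\infty$. Apart from the stated dependence on $\tau$, both rates depend only on $\Theta,K,q,R$. Choose first $\delta$, then $\tau$, then $L$, so that the right side of \eqref{final} is at most $1/2$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:nd}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Integrating \eqref{G} gives \eqref{M} and, with Lemma \ref{lem:flow}(i), also \eqref{V}. So (a) implies (b). Lemma \ref{lem:tail} shows that (b) implies (c).

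Assume (c). The upper bound is Proposition \ref{prop:upper}. For the lower bound, let $D=|\theta_{t,s}(x)-y|_\tau$, $k=\lceil(1+D)^2\rceil$ and $t_l=s+l\tau/k$. Take the path $\phi$ of Lemma \ref{lem:flow}(iii). On $[t_l,t_{l+1}]$ its driver varies by at most $C\sqrt{\tau/k}$. Lemma \ref{lem:flow}(i) then gives
\[
|\theta_{t_{l+1},t_l}(z)-z'|_{\tau/k}\le C\qquad\text{for }z\in Q_{\tau/k}(\phi_{t_l}),\ z'\in Q_{\tau/k}(\phi_{t_{l+1}}).
\]
Restrict the Chapman--Kolmogorov integral to these boxes and use Proposition \ref{prop:near}. We get $p(s,x,t,y)\ge c^k(\tau/k)^{-2d}$, which proves (a).

For H\"older continuity we use Harris' theorem in the form \cite[Theorem 1.3]{HM}. Let $\Pi$ be a Markov kernel on $\R^{2d}$ with $\int|z'|\,\Pi(z,dz')\le\frac12|z|+C'$. Suppose that $\Pi(z,\cdot)\ge c'\nu$ for $|z|\le5C'$, for some probability measure $\nu$. Then $\Pi$ contracts the distance $\int(1+\lambda|z|)\,|\nu_1-\nu_2|(dz)$ between probability measures by a factor $\varrho<1$. The numbers $\lambda>0$ and $\varrho$ depend only on $C'$ and $c'$.

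Let $M\ge2$, $\tau_k=M^k|x-x'|_\bd^2$ and $t_k=s+\tau_k$. As long as $t_k\le1$, consider the Markov chain $Y_k=\T_{\tau_k}^{-1}(X_{t_k}-\theta_{t_k,s}(x))$. The upper bound and Lemma \ref{lem:flow}(i) give
\[
\E\big[|Y_{k+1}|\,\big|\,Y_k\big]\le C+CM^{-1/2}|Y_k|,
\]
with $C$ independent of $M$. Fix $M$ so that $CM^{-1/2}\le1/2$. The lower bound gives the minorization, with $\nu$ uniform on $B_1$ and a constant independent of $k$. Under both $\PP_{s,x}$ and $\PP_{s,x'}$ we have $\E|Y_0|\le C$. So the two laws of $Y_k$ are within $C\varrho^k$ in total variation. This distance is bounded and does not increase with time. Hence, for some $\eta>0$,
\[
\|p(s,x,r,\cdot)-p(s,x',r,\cdot)\|_1\le C\big(|x-x'|_\bd/\sqrt{r-s}\big)^{2\eta}.
\]
Take $r=(s+t)/2$ and use Proposition \ref{prop:diag}. The left side of \eqref{Hb} is then at most $C\tau^{-2d}(|x-x'|_\bd/\sqrt\tau)^{2\eta}$. The geometric mean of this bound and the Gaussian upper bound gives \eqref{Hb}.

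Finally, $\hat p(t,y,s,x)=m_s(x)p(s,x,t,y)/m_t(y)$ is a Markov transition density in reversed time. By \eqref{V} and Lemma \ref{lem:flow}(i), it has two-sided Gaussian bounds around the backward flow. The preceding argument applies to $\hat p$. Dividing by $m_s(x)$ gives \eqref{Hf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nd}]
Add the equation $dX^2_t=X^1_t\,dt$, and let $\tilde p$ be the density of the resulting kinetic system. It depends on $x_2,y_2$ only through $y_2-x_2$, and $\int\tilde p\,dy_2=\int\tilde p\,dx_2=p$. So the two conditions in the statement are \eqref{V} and \eqref{M} for $\tilde p$. Theorem \ref{thm:main} and integration in $y_2$ give the bounds on $p$. The converse follows by integration, since Gronwall's lemma gives $\sqrt\tau+|\theta_{t,s}(x)-y|\asymp\sqrt\tau+|x-\theta_{s,t}(y)|$.
\end{proof}

\section{The Kolmogorov Cauchy problem}\label{sec:cauchy}

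We now assume {\bf[H-$A$]} and {\bf[H-$b$]}. Unless stated otherwise, constants depend only on $d$ and $\kappa$.

\subsection{The energy space}
Let $\xi=(\xi_1,\xi_2)$ be the Fourier variable, and write $\la v\ra=(1+|v|^2)^{1/2}$. We use the unitary Fourier transform. Let $\cX$ be the Hilbert space with norm
\[
\|u\|_\cX=\|\Lambda\hat u\|_2,\qquad\Lambda(\xi)=\la\xi_1\ra\,\big\la\xi_2/\la\xi_1\ra^3\big\ra^{2/5}.
\]
Its dual $\cX^*$ has norm $\|\Lambda^{-1}\hat u\|_2$. With the exponent $1/3$ in place of $2/5$ we would get the anisotropic Sobolev space of order one. The larger exponent records the extra smoothness of velocity averages \cite{GLPS}. This is what allows all forces in $\cC^{-1/3}$. The next lemma is proved in Appendix \ref{app:prod}.

\begin{lemma}[Products]\label{lem:prod}
At each time, and for all $u,w\in\cS$,
\begin{equation}\label{form}
|\la b\cdot\nabla_1u,w\ra|+|\la b,uw\ra|\le C\|u\|_\cX\|w\|_\cX .
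\end{equation}
If $u=w$, or if $b'=0$, then also
\begin{equation}\label{pot}
|\la b,uw\ra|\le C\|u\|_2^{1/16}\|u\|_\cX^{15/16}\|w\|_\cX .
\end{equation}
\end{lemma}

Thus $\la b(r)\cdot\nabla_1u,w\ra$ extends to a bounded bilinear form $\mathcal B_r(u,w)$ on $\cX$. It is antisymmetric because $\dv_1b=0$.

The next estimate is a variant of Bouchut's transfer of regularity \cite{Bo}. The small factor in front of $f$ lets us absorb drifts of any size.

\begin{lemma}[Transport]\label{lem:transport}
Let $[s,t]\subset[0,1]$ and $u\in L^2(s,t;\cX)$. Suppose that $f=(\partial_r+x_1\cdot\nabla_2)u$ belongs to $L^2(s,t;\cX^*)$. Then $u\in C([s,t];L^2)$ and
\begin{equation}\label{enid}
\|u_t\|_2^2-\|u_s\|_2^2=2\int_s^t\la f_r,u_r\ra\,dr .
\end{equation}
Moreover, for every $\eps>0$,
\begin{equation}\label{transfer}
\|u\|_{L^2\cX}\le\eps\|f\|_{L^2\cX^*}+C_\eps\big(\|u\|_{L^\infty L^2}+\|\nabla_1u\|_{L^2L^2}\big).
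\end{equation}
\end{lemma}

\begin{proof}
Put $U_r(\xi)=\hat u_r(\xi_1-r\xi_2,\xi_2)$, and define $\tilde U_r$ from $\hat f_r$ in the same way. Both are locally square integrable, $\partial_rU=\tilde U$, and $U\tilde U$ is integrable. So $r\mapsto U_r(\xi)$ is absolutely continuous for a.e.\ $\xi$, and $\sup_r|U_r|^2$ is integrable in $\xi$. Dominated convergence gives continuity in $L^2$, and \eqref{enid} follows.

For $\delta\le1$ let $E=\{\la\xi_1\ra\le\delta|\xi_2|^{1/3}\}$ and
\[
\mu(\xi)=\int_{-\infty}^0(\Lambda^2\mathbf 1_E)(\xi_1+r\xi_2,\xi_2)\,dr .
\]
On $E$ we have $\Lambda^2\le2|\xi_2|^{4/5}\la\xi_1\ra^{-2/5}$. Parametrizing the line by its component $a$ along $\xi_2$, we find
\[
0\le\mu\le2|\xi_2|^{-1/5}\int_{|a|\le\delta|\xi_2|^{1/3}}|a|^{-2/5}\,da\le7\delta^{3/5}.
\]
Differentiate $\mu(\xi_1-r\xi_2,\xi_2)|U_r(\xi)|^2$ in $r$, and integrate in $(r,\xi)$. This gives
\[
\int_s^t\int_E\Lambda^2|\hat u|^2\le7\delta^{3/5}\big(\|u_s\|_2^2+2\|f\|_{L^2\cX^*}\|u\|_{L^2\cX}\big).
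\]
Outside $E$ we have $\Lambda\le C_\delta\la\xi_1\ra$. Choosing $\delta$ small and using Young's inequality proves \eqref{transfer}.
\end{proof}

\subsection{Density estimates for the mollified equation}
We check \eqref{Mq} by means of Davies' exponential weights \cite{Da}. Only weights in the velocity are needed.

\begin{lemma}\label{lem:davies}
Consider \eqref{SDE} under {\bf[H]}, with $F_1=0$. Suppose that \eqref{V} holds and that
\begin{equation}\label{D}
\|e^{\alpha\cdot x_1}P_{s,t}\,e^{-\alpha\cdot x_1}\|_{L^2\to L^2}\le Ke^{K|\alpha|^2(t-s)}\qquad\text{for all }\alpha\in\R^d,\ s<t .
\end{equation}
Then \eqref{Mq} holds for every $q$, with a constant depending only on $\Theta,K,q$.
\end{lemma}

\begin{proof}
Constants here depend on $\Theta$ and $K$. The hypotheses are preserved by normalization. So we may take $[s,t]=[0,1]$, $\gF(\cdot,0)=0$ and the box $[0,1]^{2d}$. Note that $N_{r,r'}=X^1_{r'}-X^1_r$.

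Suppose that $X_0\in[0,1]^{2d}$ and $N^*_{0,1}>R\ge1$. Let $\varsigma<1$ be the first time at which $|N_{0,\cdot}|=R$. Up to time $\varsigma$ the path stays in $B=B_{CR}$, by Lemma \ref{lem:flow}(i). The binary expansion of $\varsigma$ splits $[0,\varsigma)$ into dyadic intervals, at most one of each length. Hence there are a dyadic interval $[r,r']$ of some length $2^{-k}$ and a signed coordinate vector $e$ such that
\[
X_r\in B,\qquad X_{r'}\in B,\qquad e\cdot(X^1_{r'}-X^1_r)\ge\ell_k:=c\,2^{-k/4}R .
\]
Integrate the probability of this event over all starting points. By \eqref{V} and \eqref{D}, for every $a>0$ the result is at most
\[
Ke^{-a\ell_k}\big\la\mathbf 1_B,\,e^{-ae\cdot x_1}P_{r,r'}(e^{ae\cdot x_1}\mathbf 1_B)\big\ra\le K^2|B|\,e^{-a\ell_k+Ka^22^{-k}}.
\]
Optimize in $a$, and sum over $e$, the intervals and $k$. We obtain
\[
\int_{[0,1]^{2d}}\PP_{0,x}(N^*_{0,1}>R)\,dx\le CR^{2d}\sum_{k\ge1}2^ke^{-2^{k/2}R^2/C}\le Ce^{-R^2/C}.\qedhere
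\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transport}]
Let $0\le\varphi\in C_c^\infty$ and $u_r=P_{r,t}\varphi$. Then $|\frac d{dr}\int u_r|\le\kappa\int u_r$, which gives \eqref{V}. For $w=e^{\alpha\cdot x_1}u$ we have
\[
\tfrac12\tfrac d{dr}\|w\|_2^2=\la A(\nabla_1-\alpha)w,(\nabla_1+\alpha)w\ra+\tfrac12\la\dv_2F_2,w^2\ra\ge-C(1+|\alpha|^2)\|w\|_2^2 .
\]
This gives \eqref{D}. Apply Lemma \ref{lem:davies} and Theorem \ref{thm:main}.
\end{proof}

\begin{PROP}\label{prop:moll}
Uniformly in $n$, the densities $p^{(n)}$ satisfy \eqref{G}, \eqref{Hb} and \eqref{Hf} with $m_t\equiv1$. Moreover,
\begin{equation}\label{apriori}
\|P^{(n)}_{\cdot,t}\varphi\|_{L^2(0,t;\cX)}\le C\|\varphi\|_2,\qquad\varphi\in C_c^\infty .
\end{equation}
\end{PROP}

\begin{proof}
The mollified coefficients satisfy {\bf[H-$A$]} and {\bf[H-$b$]} with the same $\kappa$, and the associated SDE satisfies {\bf[H]}. We drop the index $n$. Since $\dv_1b=0$, the integral $\int P_{r,t}\varphi$ does not depend on $r$. So \eqref{V} holds with $K=1$.

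First let $|\alpha|\le1$, and put $w_r=e^{\alpha\cdot x_1}P_{r,t}\varphi$. Then
\[
(\partial_r+x_1\cdot\nabla_2)w=f:=-(\nabla_1-\alpha)\cdot\big(A(\nabla_1-\alpha)w\big)-b\cdot(\nabla_1-\alpha)w .
\]
By \eqref{form}, $\|f_r\|_{\cX^*}\le C\|w_r\|_\cX$. Taking $\eps=1/(2C)$ in \eqref{transfer}, we get
\begin{equation}\label{XE}
\|w\|_{L^2(s,t;\cX)}^2\le C\,\mathsf E(s),\qquad\mathsf E(s):=\sup_{s\le r\le t}\|w_r\|_2^2+\int_s^t\|\nabla_1w_r\|_2^2\,dr .
\end{equation}
In the energy identity \eqref{enid} the term $\la b\cdot\nabla_1w,w\ra$ vanishes. The term $\la\alpha\cdot b,w^2\ra$ is bounded by \eqref{pot}. Ellipticity and Young's inequality give, for every $\eps>0$,
\[
\mathsf E(s)\le C\|w_t\|_2^2+\eps\|w\|_{L^2(s,t;\cX)}^2+C_\eps\int_s^t\|w_r\|_2^2\,dr .
\]
By \eqref{XE} and Gronwall's lemma, $\mathsf E(0)\le C\|w_t\|_2^2$. The case $\alpha=0$ gives \eqref{apriori}. We have also shown that the norm in \eqref{D} is at most $C$ when $|\alpha|\le1$.

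For general $\alpha$, choose $\lambda=2^{-k}$ with $1\vee|\alpha|\le\lambda^{-1}\le2(1\vee|\alpha|)$. Rescale time by $\lambda^2$ and space by $\T_{\lambda^2}$. Assumption {\bf[H-$A$]} is unchanged, $\alpha$ becomes $\lambda\alpha$, and $b$ becomes $\tilde b=\lambda\,b\circ\T_{\lambda^2}$. The $\cC^{-1/3}$ norm of $b''$ does not increase. For the other part,
\[
\cR_j\tilde b'=\lambda(\cR_{j+k}b')\circ\T_{\lambda^2}\quad(j\ge1),\qquad\|\cR_0\tilde b'\|_\infty=\lambda\|S_kb'\|_\infty\le C,
\]
where the last bound follows from \eqref{bern}. So $\tilde b$ satisfies {\bf[H-$b$]} with a constant independent of $k$. The norm in \eqref{D} is therefore at most $C$ whenever $t-s\le\lambda^2$. By composition it is at most $C^{1+(t-s)/\lambda^2}$ in general, which is \eqref{D}. Lemma \ref{lem:davies} and Theorem \ref{thm:main} conclude the proof.
\end{proof}

\subsection{Well-posedness and stability}

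\begin{df}\label{def:weak}
Let $t\in(0,1]$, $\varphi\in C_c^\infty(\R^{2d})$ and $f\in C_c^\infty([0,t]\times\R^{2d})$. A \emph{solution} of $\Lc u=f$, $u_t=\varphi$ is a function $u\in C([0,t];L^2)\cap L^2(0,t;\cX)$ such that, for all $s\le t$ and $\psi\in\cS$,
\begin{equation}\label{weak}
\la\varphi-u_s,\psi\ra=\int_s^t\Big(\la f_r,\psi\ra+\la u_r,x_1\cdot\nabla_2\psi\ra+\la A\nabla_1u_r,\nabla_1\psi\ra-\mathcal B_r(u_r,\psi)\Big)dr .
\end{equation}
\end{df}

\begin{THM}[The Cauchy problem]\label{thm:cauchy}
There is exactly one solution $u$. If $u^{(n)}$ is the solution for $\Lc^{(n)}$ with the same data, then $u^{(n)}_s\to u_s$ weakly in $L^2$ for every $s$.
\end{THM}

\begin{proof}
Let $u$ be a solution with zero data. By \eqref{form}, $(\partial_r+x_1\cdot\nabla_2)u\in L^2\cX^*$. Identity \eqref{enid} and the antisymmetry of $\mathcal B_r$ give
\[
\|u_s\|_2^2+2\int_s^t\la A\nabla_1u_r,\nabla_1u_r\ra\,dr=0 .
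\]
This proves uniqueness.

We have $u^{(n)}_s=P^{(n)}_{s,t}\varphi-\int_s^tP^{(n)}_{s,r}f_r\,dr$. By \eqref{apriori} this sequence is bounded in $L^2\cX$, and it is bounded in $L^\infty L^2$. Let $u$ be a weak limit point in $L^2\cX$. For $\psi\in\cS$, the fields $(A*\Phi_n)^*\nabla_1\psi$ converge to $A^*\nabla_1\psi$ in $L^2L^2$. Also
\[
\mathcal B^{(n)}_r(w,\psi)=\int\Phi_n(h)\,\mathcal B_r\big(w(\cdot+h),\psi(\cdot+h)\big)\,dh .
\]
Translations are strongly continuous isometries of $\cX$ and of $\cX^*$. So $\mathcal B^{(n)}_r(\cdot,\psi)\to\mathcal B_r(\cdot,\psi)$ in $\cX^*$ for each $r$, and in $L^2\cX^*$ by dominated convergence.

Along the subsequence, the right side of \eqref{weak} therefore converges for every $s$. It follows that $u$ satisfies \eqref{weak} for a.e.\ $s$. Lemma \ref{lem:transport} gives a continuous version, which satisfies \eqref{weak} for all $s$. Comparing the identities for $u^{(n)}$ and $u$ shows that $u^{(n)}_s\to u_s$ weakly. By uniqueness, the whole sequence converges.
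\end{proof}

\section{The singular martingale problem}\label{sec:MP}

We follow \cite{MP} in taking solutions of the Cauchy problem as test functions. We show in \eqref{rep} that each solution has a bounded Borel version that is continuous in $x$ at every time. Such a version is unique, and it is the one used below.

\begin{df}\label{def:MP}
A probability measure on $C([s,1];\R^{2d})$ solves the \emph{martingale problem} for $\Lc$ from $(s,\mu_0)$ if $X_s$ has law $\mu_0$ and
\[
u_t(X_t)-\int_s^tf_r(X_r)\,dr,\qquad t\in[s,1],
\]
is a martingale in the canonical filtration $(\mathscr F_t)$. This is required for all $\varphi,f\in C_c^\infty$, with $u$ the solution of $\Lc u=f$, $u_1=\varphi$.
\end{df}

\subsection{Existence, Markov property and density estimates}
Fix $s<t$. By Proposition \ref{prop:moll}, the functions $p^{(n)}(s,\cdot,t,\cdot)$ are uniformly bounded and equicontinuous. By Theorem \ref{thm:cauchy} with $f=0$, every locally uniform limit point is the integral kernel of the map $\varphi\mapsto u_s$. So the whole sequence converges locally uniformly, to a function $p$ that does not depend on the mollifiers.

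The estimates \eqref{G}, \eqref{Hb} and \eqref{Hf} pass to the limit. By Gaussian domination, so do the identity $\int p\,dy=1$ and the Chapman--Kolmogorov equation. Let $P_{s,t}$ be the operators with kernel $p$. Dominated convergence and Theorem \ref{thm:cauchy} show that the solution of $\Lc u=f$, $u_t=\varphi$ is
\begin{equation}\label{rep}
u_s=P_{s,t}\varphi-\int_s^tP_{s,r}f_r\,dr .
\end{equation}
This is the version announced above.

The upper bound gives $\E^{(n)}_{s,x}|X_t-X_r|^4\le C(1+|x|^4)|t-r|^2$. Hence the laws $\PP^{(n)}_{s,x}$ are tight. Their finite-dimensional densities converge pointwise to probability densities. So $\PP^{(n)}_{s,x}$ converges weakly to a Markov law $\PP_{s,x}$ with transition density $p$. By dominated convergence, $\PP^{(n)}_{s,\mu_0}\to\PP_{s,\mu_0}:=\int\PP_{s,x}\,\mu_0(dx)$.

The Markov property and \eqref{rep} show that $\PP_{s,\mu_0}$ solves the martingale problem. The strong Feller property follows from \eqref{Hb}, and irreducibility from the lower bound.

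\subsection{Uniqueness}
Consider any solution of the martingale problem, and let $s\le t<t'<1$. Take terminal datum $0$ and $f_r(x)=\chi(r)\psi(x)$, with $\chi\in C_c^\infty(t,1)$ and $\psi\in C_c^\infty(\R^{2d})$. The martingale property and \eqref{rep} give
\[
\E\Big[\int\chi(r)\psi(X_r)\,dr\,\Big|\,\mathscr F_t\Big]=\int\chi(r)P_{t,r}\psi(X_t)\,dr .
\]
Both $\psi(X_r)$ and $P_{t,r}\psi(x)=\E_{t,x}\psi(X_r)$ are continuous in $r$. Letting $\chi\to\delta_{t'}$, we get $\E[\psi(X_{t'})\,|\,\mathscr F_t]=P_{t,t'}\psi(X_t)$. This determines the law, and Theorem \ref{thm:crit} is proved.\qed

\subsection{Necessity of the critical regularity}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Suppose that a sequence of smooth forces satisfies \eqref{M} with the same $K$, while $\mathsf N=\|b\|_{\cC^{-1/3}}\to\infty$. We omit the index of the sequence.

\underline{Step 1: rescaling.} Choose $\ell\le1$ and $z\in\R^d$ with $\ell^{1/3}|\gamma_\ell*b(z)|\ge\mathsf N/2$. Put $v=\mathsf N^{1/2}\ell^{1/3}$, so that $\ell/v\le1$ for large $\mathsf N$. The process
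\[
\tilde X_r=\big(v^{-1}X^1_{\ell r/v},\ \ell^{-1}(X^2_{\ell r/v}-z)\big),\qquad r\in[0,1],
\]
solves $d\tilde X^1=\tilde b(\tilde X^2)\,dr+\sqrt\eps\,d\tilde W$ and $d\tilde X^2=\tilde X^1dr$. Here $\eps=\mathsf N^{-3/2}\to0$ and $\tilde b=\mathsf N^{-1}\ell^{1/3}b(z+\ell\,\cdot)$. By construction,
\begin{equation}\label{blow}
\|\tilde b\|_{\cC^{-1/3}}\le1,\qquad|\la\tilde b,\gamma_1\ra|\ge\tfrac12 .
\end{equation}

\underline{Step 2: the motion is almost free.} Start $\tilde X$ from $x$ at time $r$, and let $y=(x_1,x_2+(1-r)x_1)$. By Lemma \ref{lem:tail}, the variable $|\tilde X_1-y|/\sqrt\eps$ has Gaussian tails, uniformly in $r$, $x$ and the sequence.

Fix $\varphi\in C_c^\infty$. Put $u_r(x)=\E_{r,x}\varphi(\tilde X_1)$ and $u^0_r(x)=\varphi(y)$. The difference $\varphi(\tilde X_1)-\varphi(y)$ is bounded by $C_\varphi|\tilde X_1-y|$. It vanishes unless $|\tilde X_1-y|\ge\operatorname{dist}(y,\operatorname{supp}\varphi)$. Therefore
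\[
\int\E_{r,x}|\varphi(\tilde X_1)-u^0_r(x)|^2\,dx\le C_\varphi\eps ,
\]
where $C_\varphi$ also depends on $K$. In particular $\|u_r-u^0_r\|_2^2\le C_\varphi\eps$. By \eqref{energy}, with $m\equiv1$,
\[
\eps\int_0^1\|\nabla_1u_r\|_2^2\,dr=\int\operatorname{Var}_{0,x}\varphi(\tilde X_1)\,dx\le C_\varphi\eps .
\]
So $\nabla_1u$ stays bounded in $L^2L^2$ although the noise vanishes. Moreover,
\[
(\partial_r+x_1\cdot\nabla_2)u=-\tfrac\eps2\Delta_1u-\tilde b\cdot\nabla_1u .
\]
By \eqref{form} and \eqref{blow}, the right side has $\cX^*$ norm at most $C\|u_r\|_\cX$. Hence \eqref{transfer} gives $\|u\|_{L^2\cX}\le C_\varphi$.

\underline{Step 3: the force vanishes.} Let $\psi\in C_c^\infty((0,1)\times\R^{2d})$. Since $(\partial_r+x_1\cdot\nabla_2)u^0=0$,
\begin{multline*}
\int_0^1\la\tilde b\cdot\nabla_1u^0,\psi\ra\,dr\\
=\int_0^1\Big(\la u-u^0,(\partial_r+x_1\cdot\nabla_2)\psi\ra-\tfrac\eps2\la u,\Delta_1\psi\ra+\la\tilde b,(u-u^0)\nabla_1\psi\ra\Big)dr .
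\end{multline*}
By Step 2 and \eqref{pot}, the right side is $O(\eps^{1/32})$. Take $\psi=\psi_1(r,x_1)\psi_2(x_2)$ with $\int\psi_1=1$. For a unit vector $e$, take $\varphi(x)=e\cdot x_1$ on a ball so large that $\nabla_1u^0=e$ on the support of $\psi$. We conclude that $\la\tilde b,\psi_2\ra\to0$ for every $\psi_2\in C_c^\infty(\R^d)$.

The forces $\tilde b$ are bounded in $\cC^{-1/3}$, hence equicontinuous on $\cS$. So $\la\tilde b,\gamma_1\ra\to0$ as well. This contradicts \eqref{blow} and proves the first assertion.

For the second assertion, note that \eqref{G} implies \eqref{M}, and that the $\cC^{-1/3}$ norm is lower semicontinuous on $\cS'$. The converse is Proposition \ref{prop:moll} with $A=\frac12I_d$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} D.~G. Aronson, Bounds for the fundamental solution of a parabolic equation, \emph{Bull. Amer. Math. Soc.} 73 (1967).
\bibitem{AIN} P. Auscher, C. Imbert and L. Niebel, Fundamental solutions to Kolmogorov--Fokker--Planck equations with rough coefficients: existence, uniqueness, upper estimates, arXiv:2403.17468.
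\bibitem{Bo} F. Bouchut, Hypoelliptic regularity in kinetic equations, \emph{J. Math. Pures Appl.} 81 (2002).
\bibitem{Ch} P.-\'E. Chaudru de Raynal, Weak regularization by stochastic drift: result and counter example, \emph{Discrete Contin. Dyn. Syst.} 38 (2018).
\bibitem{CMPZ} P.-\'E. Chaudru de Raynal, S. Menozzi, A. Pesce and X. Zhang, Heat kernel and gradient estimates for kinetic SDEs with low regularity coefficients, \emph{Bull. Sci. Math.} 183 (2023).
\bibitem{CHZ} Z. Chen, Z. Hao and X. Zhang, Kinetic SDEs with subcritical distributional drifts, arXiv:2508.12234.
\bibitem{CHZ2} Z. Chen, Z. Hao and X. Zhang, Well-posedness for SDEs with logarithmical critical distributional drifts, arXiv:2609.02022.
\bibitem{CR} Z. Chen and C. Ren, Kinetic Fokker--Planck equations with drifts in a supercritical range, arXiv:2609.02385.
\bibitem{Da} E.~B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987).
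\bibitem{DM} F. Delarue and S. Menozzi, Density estimates for a random noise propagating through a chain of differential equations, \emph{J. Funct. Anal.} 259 (2010).
\bibitem{DN} H. Dietert and L. Niebel, Nash's $G$ bound for the Kolmogorov equation, arXiv:2510.21621.
\bibitem{FS} E.~B. Fabes and D.~W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} 96 (1986).
\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot and A. Vasseur, Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation, \emph{Ann. Sc. Norm. Super. Pisa} 19 (2019).
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988).
\bibitem{GK} A. Grigor'yan and N. Kajino, Localized upper bounds of heat kernels for diffusions via a multiple Dynkin--Hunt formula, \emph{Trans. Amer. Math. Soc.} 369 (2017).
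\bibitem{GM} J. Guerand and C. Mouhot, Quantitative De Giorgi methods in kinetic theory, \emph{J. \'Ec. polytech. Math.} 9 (2022).
\bibitem{HM} M. Hairer and J.~C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.
\bibitem{HZZZ} Z. Hao, X. Zhang, R. Zhu and X. Zhu, Singular kinetic equations and applications, \emph{Ann. Probab.} 52 (2024).
\bibitem{Ho} L. H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967).
\bibitem{JKY} J.-F. Jabir, D. Kinzebulatov and C. Yue, Kinetic SDEs and kinetic Fokker--Planck equations with critical Morrey-type drifts, and local blow-ups, arXiv:2610.17319.
\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier--Stokes equations, \emph{Adv. Math.} 157 (2001).
\bibitem{LPP} A. Lanconelli, A. Pascucci and S. Polidoro, Gaussian lower bounds for non-homogeneous Kolmogorov equations with measurable coefficients, arXiv:1704.07307.
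\bibitem{MP} S. Menozzi and S. Pagliarani, On heat kernel estimates for Brownian SDEs with distributional drift, arXiv:2605.18505.
\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958).
\bibitem{Os} H. Osada, Diffusion processes with generators of generalized divergence form, \emph{J. Math. Kyoto Univ.} 27 (1987).
\bibitem{PvZ} N. Perkowski and W. van Zuijlen, Quantitative heat-kernel estimates for diffusions with distributional drift, \emph{Potential Anal.} 59 (2023).
\bibitem{QX} Z. Qian and G. Xi, Parabolic equations with singular divergence-free drift vector fields, arXiv:1612.07727.
\bibitem{RZ} C. Ren and X. Zhang, Heat kernel estimates for kinetic SDEs with drifts being unbounded and in Kato's class, \emph{Bernoulli} 31 (2025).
\bibitem{SSSZ} G. Seregin, L. Silvestre, V. \v Sver\'ak and A. Zlato\v s, On divergence-free drifts, \emph{J. Differential Equations} 252 (2012).
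\bibitem{St} E.~M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:flow} (the deterministic flow)}\label{app:flow}

(i) For $\tau\le1$, Assumption {\bf[H]} gives $\tau|\gF(r,x)-\gF(r,y)|_\tau\le C(1+|x-y|_\tau)$. The first claim follows from Gronwall's lemma. The second follows by applying the same estimate, with $n=0$, forward and backward in time.

For the other two parts we normalize on $[s,t]$. By \eqref{norm} and the convexity of $\cE$,
\begin{equation}\label{lin}
\tilde F_2(r,z)=E(r,z)z_1+O\big(|z|^{1/3}+\tau|z|\big),\qquad E(r,z)=\int_0^1\nabla_1\tilde F_2(r,az_1,z_2)\,da\in\cE .
\end{equation}
Averages of elements of $\cE$ lie in $\cE$. Their inverses are uniformly bounded, since $\cE$ is compact.

(ii) Normalize along $x'$, so that $x'=0$. Let $\phi=(\phi^1,\phi^2)$ be the flow line from $x$. Then $\sup_r|\phi_r|\le C(1+|x|)$ and $|\phi^1_r-x_1|\le C\sqrt\tau(1+|x|)$. Integrating \eqref{lin}, we find that the final position is
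\[
\phi^2_1=x_2+\bar E(x)x_1+e(x),\qquad\bar E(x)\in\cE,\qquad|e(x)|\le C\sqrt\tau(1+|x|)+C(1+|x|)^{1/3},
\]
with $\bar E$ and $e$ continuous in $x$. For $\tau\le\tau_0$ small, the error can be absorbed, and we get $|x_1|\le C(1+|x_2|+|\phi^2_1|)$. Together with (i), this proves the two-sided estimate.

Given $x_2$ and a target $y_2$, the continuous map $x_1\mapsto\bar E(x)^{-1}(y_2-x_2-e(x))$ sends a large ball into itself. By Brouwer's theorem it has a fixed point. So $\Psi_{s,t}$ is onto.

(iii) Suppose first that $\tau\le\tau_0$. Normalize along $x$, so that $x=0$ and $|y|=D$, where $D$ is the original value of $|\theta_{t,s}(x)-y|_\tau$. For $w\in\R^d$ prescribe $\phi^1_r=ry_1+6r(1-r)w$, and solve $\dot\phi^2=\tilde F_2(r,\phi)$ with $\phi^2_0=0$. Then $\sup_r|\phi_r|\le C(1+D+|w|)$. Since $6r(1-r)$ is a probability density, \eqref{lin} gives $\phi^2_1=\bar E(w)w+e(w)$, with $\bar E(w)\in\cE$ and
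\[
|e(w)|\le CD+C(1+D+|w|)^{1/3}+C\tau(1+D+|w|).
\]
After decreasing $\tau_0$, Brouwer's theorem provides $w$ with $|w|\le C(1+D)$ and $\phi^2_1=y_2$. The driver satisfies $|\dot n|=|\dot\phi^1-\tilde F_1(r,\phi)|\le C(1+D)$. Undoing the normalization gives the claim.

If $\tau>\tau_0$, follow the flow up to time $t-\tau_0$ and apply the previous case on $[t-\tau_0,t]$. The norms $|\cdot|_\tau$ and $|\cdot|_{\tau_0}$ are then comparable.\qed

\section{Proof of Lemma \ref{lem:prod} (products with a critical drift)}\label{app:prod}

We treat $b''$ and $b'$ separately.

\underline{The force $b''$.} For $\phi,\psi\in\cS(\R^d)$, the Cauchy--Schwarz inequality gives
\[
\|(\phi\psi)(\cdot+h)-\phi\psi\|_1\le C|h|^{3/8}\|\phi\|_{H^{3/8}}\|\psi\|_{H^{3/8}} .
\]
Since $3/8>1/3$, the product $\phi\psi$ is controlled in $B^{1/3}_{1,1}$. By duality,
\[
|\la f,\phi\psi\ra|\le C\|f\|_{\cC^{-1/3}}\|\phi\|_{H^{3/8}}\|\psi\|_{H^{3/8}} .
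\]
For $\ell\le1$, the definition of the norm gives $\|b''(\ell\,\cdot)\|_{\cC^{-1/3}}\le\ell^{-1/3}\|b''\|_{\cC^{-1/3}}$. After a dilation, therefore,
\[
|\la b'',\phi\psi\ra|\le C\ell^{-1/3}\,\|\la\ell\xi_2\ra^{3/8}\hat\phi\|_2\,\|\la\ell\xi_2\ra^{3/8}\hat\psi\|_2 .
\]
The force does not depend on $x_1$. Apply Parseval's identity in $x_1$ to $\la b'',uw\ra$, and use the last bound with $\ell=\la\xi_1\ra^{-3}$ at each frequency $\xi_1$. With $\varpi=\la\xi_2/\la\xi_1\ra^3\ra^{3/8}$, we obtain
\[
|\la b'',uw\ra|\le C\|\varpi\hat u\|_2\,\|\la\xi_1\ra\varpi\hat w\|_2 .
\]
We have $\la\xi_1\ra\varpi\le\Lambda$. Applying the last bound to $u$ and to the components of $\nabla_1u$ gives \eqref{form}. Since $\varpi\le\Lambda^{15/16}$, H\"older's inequality gives \eqref{pot}.

\underline{The part $b'$.} This is the standard paraproduct argument. Let $\|u\|_H^2=\sum_j4^j\|\cR_ju\|_2^2$. Since $1+|\xi|_\bd\le C\Lambda$, we have $\|u\|_H\le C\|u\|_\cX$.

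The mean of $|\cR_jb'|^2$ on each box $Q_{4^{-j}}$ is at most $\kappa^24^j$. Also $\cR_jb'$ is reproduced by convolution with a Schwartz kernel adapted to these boxes. Hence
\begin{equation}\label{bern}
\|\cR_jb'\|_\infty+\|S_jb'\|_\infty\le C2^j .
\end{equation}
For $k\ge4$ put $b_k=\sum_{|i-k|\le3}\cR_ib'$. By the definition of $\bmo$, the densities $4^{-k}|b_k|^2$ form a Carleson measure for the distance $|\cdot|_\bd$. On any box $Q_{4^{-k}}$ containing a point $x$, the function $|S_{k-4}G|$ is bounded by a multiple of the anisotropic maximal function of $G$ at $x$. Carleson's embedding theorem and the maximal theorem \cite[Chapters I and II]{St} therefore give
\[
\sum_{k\ge4}\int4^{-k}|b_k|^2|S_{k-4}G|^2\le C\|G\|_2^2,\qquad G\in L^2 .
\]
The spectrum of $S_{k-4}G\,\cR_kw$ lies in $\{2^{k-2}\le|\xi|_\bd\le2^{k+2}\}$, so only $b_k$ pairs with this product. By the Cauchy--Schwarz inequality,
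\begin{equation}\label{para}
\sum_{k\ge4}|\la b',S_{k-4}G\,\cR_kw\ra|\le C\|G\|_2\|w\|_H .
\end{equation}

Decompose $u$ and $w$ into blocks. Using $\dv_1b'=0$, move the derivative onto the factor of lower frequency:
\begin{multline*}
\la b'\cdot\nabla_1u,w\ra=\sum_{|j-k|\le3}\la S_{k+6}b'\cdot\nabla_1\cR_ju,\cR_kw\ra\\
+\sum_{k\ge4}\la b'\cdot S_{k-4}\nabla_1u,\cR_kw\ra-\sum_{k\ge4}\la b'\cdot S_{k-4}\nabla_1w,\cR_ku\ra .
\end{multline*}
By \eqref{bern} and \eqref{para}, each sum is at most $C\|u\|_H\|w\|_H$ in absolute value. The same decomposition without derivatives gives
\[
|\la b',uw\ra|\le C\big(\|u\|_2\|w\|_H+\|u\|_H\|w\|_2\big).
\]
These two bounds give \eqref{form}. When $u=w$, the second gives \eqref{pot}, because $\|u\|_2\le\|u\|_\cX$.\qed

\end{document}
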